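# A short proof that reduced Khovanov homology is mutation invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotelskiy, Watson and Zibrowius proved that reduced Khovanov homology over any field is invariant under component-preserving Conway mutation. Their proof uses homological mirror symmetry, $A_\infty$-categories and the mapping class group action on immersed curves. We give a short proof that uses none of these. The complex of a four-ended tangle is a complex over $k[S,D]/(SD)$, and the key fact is that the square of its Eisenbud operator is null-homotopic.

## 1. Introduction

A *tangle* is an oriented tangle with four ends in a ball; closed components are allowed. The rotations by $\pi$ about the three coordinate axes permute the ends by the three double transpositions. For such a rotation $\mu$, let $\mu T$ be the rotated tangle, with all orientations reversed if this is needed to restore the orientations at the ends.

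If a link is cut by a sphere into two tangles, $L=T\cup T'$, then $L'=\mu T\cup T'$ is a *mutant* of $L$. The mutation is *component-preserving* if two open strands of these tangles lie on the same component of $L$ exactly when they lie on the same component of $L'$.

**Theorem 1** (Kotelskiy–Watson–Zibrowius [KWZ2]). *Let $k$ be any field. Let $L$ and $L'$ be related by a component-preserving mutation, with basepoints on corresponding components that meet the mutation sphere. Then $\widetilde{Kh}(L;k)\cong\widetilde{Kh}(L';k)$ as bigraded vector spaces.*

### Previous work

Wehrli [W1] showed that general mutations of links can change Khovanov homology. Bar-Natan [BN3] proposed an approach to the component-preserving case. In characteristic 2 this case was settled by Wehrli [W2] and Bloom [Bl]; see also [KWZ1].

To my knowledge, the only previous proof over arbitrary fields is that of [KWZ2]. It extends the tangle complex to a twisted complex over an $A_\infty$-algebra, by delooping matrix factorizations and applying mirror symmetry for the pair of pants. It also computes, with signs, the bimodules by which mapping classes act on immersed curves. It then classifies the curves that occur and applies a Floer-theoretic gluing theorem. Mejía-Gómez [MG] has since shown that the $A_\infty$-extension is a tangle invariant.

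### What is new

The contribution of this paper is a simpler proof of Theorem 1, uniform in the characteristic. There are three new steps.

1. The $A_\infty$-extension is replaced by one identity, $\omega^2\simeq0$, for an ordinary chain map $\omega$ (Theorem 4). It comes from the relation $(\xi+\xi^*)^2=1$ on a single explicit Koszul complex.
2. The analysis of curves is replaced by the Leibniz rule for words in three matrices (Proposition 8).
3. Twisting is used only as an abstract equivalence of categories, together with its effect on Euler characteristics (Section 5).

Several ideas are borrowed. From [KWZ2] I take the plan of studying a mapping cone, twisting its summands to slope zero, and obtaining a constraint from Koszul matrix factorizations with the help of a spanning tree. Such factorizations entered link homology in [KR]; see also [Ba]. The possibility of attaching variables to regions is remarked on in [KWZ2]. Lemma 3 is known [BN3, KWZ1, KWZ2] and is reproved here. The reduction to crossed tangles appears in [W2].

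No result of [KWZ2] is assumed. Besides the basic properties of reduced Khovanov homology [Kh1], we use three standard results, each stated where it is needed:

- Bar-Natan's formalism for tangles;
- the classification of complexes into strings and bands;
- normality of the group of rotations in the mapping class group of the four-punctured sphere.

## 2. Tangle complexes

### 2.1 Bar-Natan's complex

Mark one tangle end by $*$. We use Bar-Natan's dotted cobordism category [BN1, BN2] for the Frobenius algebra
$$k[G,X]/(X^2+GX),\qquad \Delta(1)=X\otimes1+1\otimes X+G,$$
as in [Kh2], with a dot on the sheet containing $*$ set to zero. A tangle diagram $T$ has a bigraded complex $C(T)$, whose homotopy type is an invariant of the tangle. Gluing on a fixed diagram is an additive $k[G]$-linear functor on complexes. It preserves homotopies and cones, and takes $C(T)$ to the complex of the glued diagram.

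Here is the category in concrete terms. By delooping, every object is a sum of shifts of the two crossingless matchings $\bullet$ and $\circ$. Let $S$ be the saddle between them, in either direction, and let $D$ be the dot on the unmarked arc. Neck cutting gives
$$S^2=D+G,\qquad SD=0,\qquad \operatorname{End}(\bullet)=k[G,D]/(D^2+GD),\qquad \operatorname{Hom}(\circ,\bullet)=k[G]\,S,$$
and likewise with $\bullet$ and $\circ$ exchanged. Thus $\operatorname{Hom}(\bullet\oplus\circ,-)$ identifies the category with that of finitely generated graded free modules over
$$R=k[S,D]/(SD),\qquad G=S^2-D.$$
The grading consists of a quantum degree $q$ and a *type*, $\bullet$ or $\circ$. The element $S$ has degree $-1$ and changes the type; $D$ has degree $-2$ and preserves it. Let $\mathcal K$ be the homotopy category of bounded complexes of such modules.

In these terms $C(T)$ is the following cube. Give each component $C$ of a resolution a variable $X_C$. It is $0$ for the marked arc, $D$ for the other arc, and an indeterminate for each circle. The resolution contributes a shifted copy of
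$$R[X_C]/(X_C^2+GX_C).\tag{1}$$
Up to the usual cube signs, the edge maps are as follows.

- A saddle between the two arcs is multiplication by $S$.
- Any other saddle between two components is a *merge*, which identifies their variables.
- A *split* into components with variables $X,X'$ is multiplication by $X+X'+G$.

We write $f\simeq0$ if $f=dM+Md$ for some $R$-linear $M$. If an element of $R$ is null-homotopic on a complex, it is null-homotopic on every direct summand in $\mathcal K$.

### 2.2 Reduction to a statement about tangles

Put
$$Y(T)=\operatorname{Cone}\big(G\colon q^{-2}C(T)\to C(T)\big).$$
As on any cone of multiplication by $G$, we have $G\simeq0$ on $Y(T)$.

Gluing on $T'$ turns $C(T)$ into a complex of free $k[G]$-modules. Its quotient by $G$ is the reduced Khovanov complex of $T\cup T'$, based at $*$, and this quotient is quasi-isomorphic to the cone of $G$. Hence *$Y(T)$ and $T'$ determine $\widetilde{Kh}(T\cup T';k)$.*

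The *connectivity* of $T$ is the way its open strands pair up the ends. Let $\mu_T$ be the rotation that exchanges the two ends of each open strand, and put $T^\dagger=\mu_TT$.

**Theorem 2.** *For every tangle $T$, $Y(T^\dagger)\cong Y(T)$ in $\mathcal K$.*

*Proof of Theorem 1 from Theorem 2.* Reduced homology depends on the basepoint only through its component. So we may put the basepoint at a tangle end and mark that end. By Theorem 2, mutation by $\mu_T$ preserves $\widetilde{Kh}$.

If $T$ and $T'$ have the same connectivity, two components of $L$ meet the sphere. Then $\mu_T$ is the only component-preserving rotation, and we are done.

Otherwise all four ends lie on one component, and the three rotations are $\mu_T$, $\mu_{T'}$ and $\mu_{T'}\mu_T$. Rotating the whole 3-sphere carries $\mu_{T'}T\cup T'$ to $T\cup\mu_{T'}T'$, up to a global reversal of orientation, which does not affect the complex. The basepoint stays on the component that meets the sphere. So Theorem 2, applied to the ball containing $T'$, handles $\mu_{T'}$. Rotations do not change connectivity, so the third mutation is a composite of mutations of these two kinds. ∎

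### 2.3 Crossed tangles

Call $T$ *crossed* if its open strands join opposite ends. Then $\mu_T$ is the rotation in the plane of the diagram. Let $\varphi$ be the automorphism $S\mapsto S$, $D\mapsto-D$ of $R$. For a complex $Z$, let $\varphi Z$ be obtained by applying $\varphi$ to the entries of its differential.

**Lemma 3.** *If $T$ is crossed, then*

(a) *$S^2\simeq0$ on $C(T)$ and on $Y(T)$;*

(b) *$Y(T^\dagger)\cong\varphi Y(T)$.*

*Proof.* (a) For a point $p$ of the diagram, let $X_p$ act on each resolution by the variable of the component through $p$. Suppose $p,p'$ lie on opposite sides of a crossing. The saddle at that crossing composed with its reverse, in either order, is $X_p+X_{p'}+G$. So the reverse saddle, taken with the cube signs, is a null-homotopy of $X_p+X_{p'}+G$.

The strand from $*$ to the opposite end makes an odd number of passages through crossings. Indeed, it meets the other open strand an odd number of times, while self-crossings and closed components contribute even numbers. Hence $D\simeq-G$, that is, $S^2\simeq0$ on $C(T)$. If $M$ is the homotopy, then $\operatorname{diag}(-M,M)$ works on the cone.

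(b) The cube of $T^\dagger$ is the cube of $T$ with the mark moved to the opposite end. This exchanges the roles of the two arcs in every resolution. Extend $\varphi$ by $X_C\mapsto X_C-D$ for each circle $C$. For every component, arcs included, this sends its variable for $T^\dagger$ to its variable for $T$ minus $D$. It also sends $G$ to $G+2D$.

The extension therefore preserves $X+X'+G$. It preserves $X^2+GX$ as well, because $D(D+G)=0$. So it is well defined on (1) and commutes with all edge maps, giving $C(T^\dagger)\cong\varphi C(T)$.

Consequently $Y(T^\dagger)$ is $\varphi$ applied to the cone of $\varphi(G)$ on $C(T)$. By (a), $\varphi(G)=2S^2-G\simeq-G$, so this cone is isomorphic to $Y(T)$. ∎

It remains to remove the sign $\varphi$. This is the difficult part of the theorem.

## 3. The Eisenbud operator

Let $(Z,d)$ be a complex of free $R$-modules. Choose a basis and lift the matrix $d$ to a matrix $\tilde d$ over $k[S,D]$. Then
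$$\tilde d^{\,2}=SD\,\omega$$
for a unique matrix $\omega$, which commutes with $\tilde d$. The induced chain map on $Z$, also written $\omega$, is the *Eisenbud operator* [E].

**Theorem 4.** *If $Z$ is a direct summand of $Y(T)$ in $\mathcal K$, then $\omega^2\simeq0$ on $Z$, for any choice of lift.*

### 3.1 A Koszul complex

Join the four ends of the diagram at a new vertex $\infty$. This gives a four-valent graph on the sphere, which we may assume connected after Reidemeister II moves. If it has $n$ vertices, it has $n+2$ regions. Colour them black and white like a checkerboard.

Let $\mathcal O$ be the polynomial ring over $k[G]$ with one variable for each region, except that the two regions next to the marked end are assigned $0$. At a vertex $c$, let $b,w,b',w'$ be the variables of the four corners in counterclockwise order, with $b,b'$ black. Put
$$\alpha_c=G+b+w+b'+w',\qquad \beta_c=b-b',\qquad \gamma_c=w-w'.$$
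Choose the colouring and labels so that at $\infty$ the marked end lies between $b'$ and $w'$. Then $b'=w'=0$ there, and $\alpha_\infty=G+\beta_\infty+\gamma_\infty$.

**Lemma 5.** $\sum_c\alpha_c\beta_c\gamma_c=0$.

*Proof.* The product $(b^j-b'^j)(w^l-w'^l)$ expands into one term for each half-edge at $c$. The sign of the term is $+$ exactly when the black side of the half-edge comes first counterclockwise. The two halves of an edge give opposite terms, so these products sum to zero over all $c$. Now use
$$\alpha_c\beta_c\gamma_c=G(b-b')(w-w')+(b^2-b'^2)(w-w')+(b-b')(w^2-w'^2).\qquad∎$$

For each vertex $c$, including $\infty$, adjoin a commuting square root $s_c$ of $\alpha_c$ and an exterior variable $\xi_c$. Write $\xi_c$ also for exterior multiplication, and $\xi_c^*$ for the dual contraction. Define
$$E=\mathcal O[s_c]/(s_c^2-\alpha_c)\ \otimes_k\ \Lambda(\xi_c),\qquad \partial=\sum_c s_c\,(\beta_c\,\xi_c^*+\gamma_c\,\xi_c).$$
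By Lemma 5, $\partial^2=0$. *Parity* will mean exterior degree modulo 2.

Grade $E$ by $(\mathbb Z/2)^n$, letting the degree of both $s_c$ and $\xi_c$ be the $c$-th basis vector. Then $\partial$ preserves each graded piece $E_v$. We regard $v$ as a resolution of the graph: smooth $c$ so as to join its black corners if $v_c=1$, and its white corners if $v_c=0$. Put $(\ell_c,\ell'_c)=(\beta_c,\gamma_c)$ in the first case and $(\ell_c,\ell'_c)=(\gamma_c,\beta_c)$ in the second. Thus $\ell_c$ is the difference of the two joined corners.

The ring $\mathcal O/(\ell_c:\text{all }c)$ has one variable for each component of the complement of the circles of $v$, with the two next to the marked circle set to zero. These components are the nodes of a tree whose edges are the circles. Let $X_C$ be the sum of the variables on the two sides of a circle $C$. Then $X_C=0$ for the marked circle, and
$$\mathcal O/(\ell_c:\text{all }c)=k[G,X_C: C\text{ unmarked}].$$
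So the usual reduced state space
$$\mathcal A_v=k[G,X_C]/(X_C^2+GX_C)$$
is a quotient of $\mathcal O$.

The ring $\mathcal O$ is generated by $G$ and the sums of the two region variables next to each edge. Such a sum acts on $\mathcal A_v$ as the variable of the circle through that edge. Hence the merge and split maps are $\mathcal O$-linear.

**Lemma 6.** *$H_*(E_v,\partial)$ lies in a single parity and is isomorphic to $\mathcal A_v$ as an $\mathcal O$-module.*

*Proof.* We first recall a fact about Koszul complexes. Let $a_1,\dots,a_n$ be a regular sequence in $\mathcal O$, and suppose $\sum a_ja'_j=0$. Then
$$\Big(\Lambda_{\mathcal O}(\xi_1,\dots,\xi_n),\ \sum_j (a_j\xi_j^*+a'_j\xi_j)\Big)$$
has homology $\mathcal O/(a_1,\dots,a_n)$, in even parity.

To see this, project onto the exterior degree zero part modulo $(a_1,\dots,a_n)$. Take a cycle in the kernel. By exactness of the ordinary Koszul complex, its lowest-degree component equals $\sum a_j\xi_j^*y$ for some $y$. Subtracting the boundary of $y$ raises the lowest degree. Repeating this shows that the kernel is acyclic.

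The same conclusion holds, possibly in the other parity, if $\xi_j$ and $\xi_j^*$ are interchanged for some indices $j$. Indeed, conjugation by $\xi_j+\xi_j^*$ interchanges these two operators and negates the others.

Now $E_v$ is free over $\mathcal O$, with one basis element for each exterior monomial, since $v$ then determines the exponents of the $s_c$. In this basis, the coefficients of $\xi_c^*$ and $\xi_c$ in $\partial$ are $\ell_c$ and $\alpha_c\ell'_c$, in some order. It suffices to select one of the two for each $c$ so as to obtain a regular sequence with quotient $\mathcal A_v$.

Suppose $v$ has $r$ circles. By connectedness, there is a set $\tau$ of $r-1$ vertices that join these circles into a tree. Changing the smoothings at $\tau$ gives a resolution $u$ with one circle.

Let $\Gamma_v$ be the graph whose nodes are the $n+2$ regions, with one edge for each $c$, connecting the two corners joined by $v$. It has $r+1$ components. The graph $\Gamma_u$ has $n+2$ nodes, $n$ edges and two components, so it is a forest. The edges $c\notin\tau$ are common to both graphs. They form a forest with $r+1$ components, hence a spanning forest of $\Gamma_v$. The two regions assigned $0$ have different colours, so they lie in different trees. Therefore the linear forms $\ell_c$ with $c\notin\tau$ are independent, and they span all the $\ell_c$. Select them first.

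Modulo these forms, a vertex $c\in\tau$ joining circles $C$ and $C'$ satisfies
$$\alpha_c\ell'_c=\pm(X_C+X_{C'}+G)(X_C-X_{C'})=\pm\big((X_C^2+GX_C)-(X_{C'}^2+GX_{C'})\big).$$
Select these next, in order of distance from the marked circle in the tree. Up to sign, each is monic in a new variable, so the whole sequence is regular. Its quotient is $\mathcal A_v$. ∎

**Lemma 7.** *The parity in Lemma 6 is the same for all $v$. The isomorphisms can be chosen so that multiplication by $s_c$ always induces the merge or split map at $c$.*

*Proof.* Suppose changing $v$ at $c$ gives $u$ and merges circles with variables $X,X'$, the second circle being unmarked. Then
$$\mathcal A_v=\mathcal A_u[X']/\big((X'-X)(X'+X+G)\big).$$
Both factors are monic in $X'$. So the split map $\mathcal A_u\to\mathcal A_v$ is injective, and its image is the annihilator of $X'-X$.

The two maps induced by $s_c$ are $\mathcal O$-linear maps between cyclic modules. They are therefore $p\cdot\mathrm{merge}$ and $\mathrm{split}\circ p'$ for some $p,p'\in\mathcal A_u$. On $\mathcal A_v$ we have $s_c^2=\alpha_c=X+X'+G$. Hence $\mathrm{split}(pp')=\mathrm{split}(1)$, and $pp'=1$. In particular, the even operator $s_c$ is nonzero on homology, so the two parities agree.

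Evaluating each unmarked variable at $0$ or $-G$ embeds $\mathcal A_u$ in a product of copies of $k[G]$. Every evaluation of a unit is a constant, necessarily equal to its constant term. Thus $p\in k^\times$.

Direct each edge of the cube $(\mathbb Z/2)^n$ from $v_c=0$ to $v_c=1$. Along it, $s_c$ induces a nonzero scalar times the standard map. The $s_c$ commute, and so do the standard maps around each square. A composite of two standard maps is nonzero: apply it to $1$ and set all $X_C=0$ to get a power of $G$. So the scalars form a $k^\times$-valued 1-cocycle on the cube. It is a coboundary, and rescaling the isomorphisms makes all the scalars $1$. Since $pp'=1$, the maps in the reverse direction are then standard too. ∎

Define operators on $E$ by
$$S=s_\infty,\qquad D=\beta_\infty+\gamma_\infty,\qquad \eta=\xi_\infty+\xi_\infty^*.$$
Note that $S^2-D=G$. On $E_v$, put $e=\sum\pm s_c$. The sum runs over the edges of Khovanov's cube for $T$ that start at the resolution given by $v$, with their usual signs. Neither the range of the sum nor the signs depend on $v_\infty$.

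Then $E$ is a $k[S,D]$-module. The operators $\partial,\eta,e$ are $k[S,D]$-linear, the first two are odd, and $e$ is even. Directly from the definitions,
$$\partial^2=e^2=0,\qquad e\partial=\partial e,\qquad e\eta=\eta e,\qquad \partial\eta+\eta\partial=SD,\qquad \eta^2=1.\tag{2}$$

The two smoothings at $\infty$ give the two closures of a resolution of $T$. The sum of their state spaces is $\operatorname{Hom}(\bullet\oplus\circ,-)$ of that resolution, which is the module (1). Here $S$ acts by the saddle at $\infty$, and $D$ by the dot at the end opposite $*$. So Lemmas 6 and 7 identify $(H_*(E,\partial),e)$ with $C(T)$.

Finally, let $F=E\oplus E$, with $\partial$ and $\eta$ acting diagonally and with $e(x,y)=(-ex,\,Gx+ey)$. The relations (2) still hold, $H_*(F,\partial)$ lies in a single parity, and
$$\big(H_*(F,\partial),e\big)\cong Y(T).$$

### 3.2 Proof of Theorem 4

Shift the parity of $F$, if necessary, so that its homology is even. Choose chain maps $\iota\colon Z\to Y(T)$ and $\pi\colon Y(T)\to Z$ with $\pi\iota\simeq1$. Let $\tilde Z$ be the free $k[S,D]$-module on which $\tilde d$ acts.

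For a $k[S,D]$-linear map $f\colon\tilde Z\to F$, put $\delta_\pm f=ef\pm f\tilde d$. These operations commute with $f\mapsto\partial f$, $f\mapsto\eta f$ and $f\mapsto f\omega$, and
$$\delta_+\delta_-f=\delta_-\delta_+f=-SD\,f\omega.$$

Since $\tilde Z$ is free, we can lift $\iota$ to a map $f_0$ whose values are even $\partial$-cycles. Since $\iota$ is a chain map,
$$\delta_-f_0=\partial f_1$$
for some $f_1$ with odd values. By (2),
$$\partial(\delta_+f_1+\eta f_0\omega)=-SDf_0\omega+SDf_0\omega=0.$$
Odd cycles are boundaries, so
$$\delta_+f_1+\eta f_0\omega=\partial f_2$$
for some $f_2$. Put $g=\delta_-f_2+\eta f_1\omega$. Using (2) again,
$$\begin{aligned}
\partial g&=\big(-SDf_1\omega+\eta\partial f_1\omega\big)+\partial\eta f_1\omega=0,\\
\delta_+g&=-SDf_2\omega+\eta(\partial f_2-\eta f_0\omega)\omega=-\partial(\eta f_2\omega)-f_0\omega^2.
\end{aligned}$$
So $g$ induces a map $\bar g\colon Z\to Y(T)$ with $d\bar g+\bar gd=-\iota\omega^2$. Hence $\omega^2\simeq\pi\iota\omega^2\simeq0$. ∎

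## 4. Indecomposable summands

We use the classification into strings and bands, in the following form. See [HKK, Theorem 4.3], or [KWZ1, Theorem 1.5] for exactly this graded category over any field.

> Every object of $\mathcal K$ is a finite direct sum of indecomposables, uniquely up to order and isomorphism. Each indecomposable is represented by a complex $\bigoplus_xR\otimes V_x$, where $x$ runs over the nodes of a graph that is a path (possibly a single node) or a cycle. Each $V_x$ is a nonzero finite-dimensional vector space in a single homological degree, quantum degree and type. The edges of the graph are arrows, which may point either way. An arrow $x\to y$ contributes to the differential an isomorphism $V_x\to V_y$ times a label. Along the graph, the labels are alternately positive powers of $D$ and positive powers of $S$.

For such a complex $Z$, let $N(Z)$ be the number of arrows labelled by powers of $D$.

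Give a generator in bidegree $(h,q)$ the *weight* $(-1)^hi^q$, where $i=\sqrt{-1}$. Let $\chi_\bullet$ and $\chi_\circ$ be the total weights of the generators of the two types. They are the graded Euler characteristics evaluated at $i$. An arrow labelled $D$ or $S^2$ preserves type and weight. An arrow labelled $S$ changes the type and multiplies the weight by $-i$.

Suppose $Z$ is indecomposable and $G\simeq0$ on $Z$. Setting $S=0$ shows that $D$ annihilates the homology of $Z/SZ$. So every node lies on an arrow labelled exactly $D$. Setting $D=0$ shows in the same way that every node lies on an arrow labelled $S$ or $S^2$. Thus the graph is a cycle, and
$$d=DA+SP+S^2Q,\qquad A^2=P^2=Q^2=PQ=QP=0,\tag{3}$$
for operators $A,P,Q$ on $V=\bigoplus V_x$. Moreover,
$$N(Z)\text{ even}\quad\Longrightarrow\quad\varphi Z\cong Z.\tag{4}$$
Indeed, if $N(Z)$ is even, we can multiply the spaces $V_x$ by signs that change exactly across the $D$-arrows.

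**Proposition 8.** *Let $Z$ be indecomposable, with $G\simeq0$ and $\omega^2\simeq0$. Then one of the following holds.*

(a) *For some $m\ge0$, the word $U=PA(QA)^mP$ satisfies $AU=-UA\neq0$, and $N(Z)=2m+4$.*

(b) *$P=0$, and for some $n\geq1$ the two alternating words $w,w'$ of length $n$ in $A,Q$ satisfy $w=-w'\ne0$. Here $N(Z)=n$, and $n$ is even if $S^2\simeq0$ on $Z$.*

(c) *Both $\chi_\bullet(Z)$ and $\chi_\circ(Z)$ are nonzero.*

*In (a) and (b), the cycle is the union of two directed paths spelling the two words.*

*Proof.* The last sentence and the values of $N$ follow from the stated equalities. Choose a node on which the two words are nonzero. They describe two directed paths that leave this node along different arrows and end at the same node. A directed path never revisits a node, because homological degree increases along it. So the two paths make up the whole cycle.

Write $\{a,b\}=ab+ba$. For an operator $M$ and a word $w=a_1\cdots a_r$, we have the Leibniz rule
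$$\nabla_M(w):=Mw-(-1)^rwM=\sum_j(-1)^{j-1}a_1\cdots a_{j-1}\{M,a_j\}a_{j+1}\cdots a_r.$$
In particular, $\nabla_M(w)=0$ whenever $w=0$ as an operator.

Let $M_0$ and $M_1$ be the coefficients of $1$ and $S$ in a null-homotopy of $G=S^2-D$. Comparing coefficients of $D$, $S$ and $S^2$ gives
$$\{M_0,A\}=-1,\qquad\{M_0,P\}=0,\qquad\{M_0,Q\}=1-\{M_1,P\}.\tag{5}$$

Take the lift $\tilde d$ given by the formula in (3), and put $\hat P=P+SQ$. Then $\omega=\{A,\hat P\}$, and
$$\omega^2=\{A\hat PA,\hat P\}=\{APA,\,P+SQ\}+\{d,AQA\}.$$
So $\{APA,P+SQ\}$ has a null-homotopy. Let $K_0$ and $K_1$ be its coefficients of $1$ and $S$. Comparing coefficients of $1$, $D$, $S$ and $S^2$ gives
$$\{APA,P\}=0,\quad\{K_0,A\}=0,\quad\{K_0,P\}=\{APA,Q\},\quad\{K_0,Q\}=-\{K_1,P\}.\tag{6}$$

Put $U_j=PA(QA)^jP$ for $j\geq 0$. By (3), these are the only words of the form $PwP$, with $w$ a possibly empty word in $A,Q$, that can be nonzero.

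**Case 1: some $U_m\ne0$.** Take $m$ minimal, and expand $\nabla_{M_0}(U_mA)$ using (5). Deleting an $A$ or a $Q$ from $U_m$ gives zero, by (3). Replacing a $Q$ by $M_1P$ or $PM_1$ creates a factor $U_j$ with $j<m$, which is zero. Only the last letter contributes, so $\nabla_{M_0}(U_mA)=\pm U_m\ne0$. Hence $U_mA\neq0$.

If $m=0$, the first identity in (6) reads $AU_0+U_0A=0$. If $m\ge1$, expand $\nabla_{K_0}(U_{m-1})=0$ using (6). The letters $A$ contribute nothing. Neither do the letters $Q$, by minimality of $m$. The two letters $P$ are in odd positions, and they give
$$0=\{APA,Q\}\,A(QA)^{m-1}P+PA(QA)^{m-1}\,\{APA,Q\}=AU_m+U_mA.$$
So (a) holds.

**Case 2: $P=0$.** Let $n$ be the greatest length of a nonzero word in $A,Q$. Let $w$ and $w'$ be the alternating words of length $n$ whose last letters are $Q$ and $A$, respectively. At least one is nonzero, and $wA=0$.

Deleting the first letter of $wA$ leaves $w'$, deleting the last leaves $w$, and any other deletion gives zero. Since $\{M_0,A\}=-1$ and $\{M_0,Q\}=1$, we get
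$$0=\nabla_{M_0}(wA)=(-1)^{n+1}(w+w').$$
So $w=-w'\neq0$.

If $S^2\simeq0$, the constant term $M'$ of a null-homotopy satisfies $\{M',A\}=0$ and $\{M',Q\}=1$. For odd $n$, the first letter of $wA$ is $Q$. Then $0=\nabla_{M'}(wA)=w'$, a contradiction. So (b) holds.

**Case 3: $P\ne0$ and all $U_j=0$.** Let $I\subset V$ be the sum of the images of the operators $wP$, where $w$ runs over all words in $A,Q$, including the empty word. Then $I=\bigoplus_{x\in J}V_x$ for a set $J$ of nodes. The subspace $I$ is preserved by $A$ and $Q$, contains $PV$, and is killed by $P$. In particular, every arrow labelled $S$ starts outside $J$ and ends in $J$.

Also $M_0I\subset I$. Indeed, by the Leibniz rule and (5), $M_0wP$ is a signed sum of terms of the forms
$$wPM_0,\qquad w_1w_2P,\qquad w_1PM_1w_2P,\qquad w_1M_1Pw_2P,$$
where $w_1,w_2$ are words in $A,Q$. The first three have image in $I$, and the last is zero.

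Consider an arrow $x\to y$ labelled $D$ or $S^2$. If $x\in J$, then $y\in J$. Conversely, suppose $y\in J$ and take $0\ne z\in V_y$.

- If the label is $D$, then $Az=0$, so (5) gives $z=-AM_0z$.
- If the label is $S^2$, then $Pz=Qz=0$, so (5) gives $z=QM_0z+PM_1z$. The image of $P$ has no component in $V_y$.

In both cases $M_0z\in I$ has a nonzero component in $V_x$, so $x\in J$.

Thus the arrows between $J$ and its complement are exactly those labelled $S$, and they all point into $J$. Going around the cycle, we cross them alternately forwards and backwards. So all nodes in $J$ have the same type and weight, and all other nodes have the other type and a common weight. Both sets are nonempty, so (c) holds. ∎

**Corollary 9.** *If $T$ is crossed and $Z$ is an indecomposable summand of $Y(T)$ with $\chi_\circ(Z)=0$, then $\varphi Z\cong Z$.*

*Proof.* On $Z$ we have $G\simeq0$. We also have $S^2\simeq0$ by Lemma 3 and $\omega^2\simeq0$ by Theorem 4. By Proposition 8, $N(Z)$ is even. Apply (4). ∎

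## 5. Twisting, and the proof of Theorem 2

Let $\sigma_\bullet$ add a crossing between the two unmarked ends that are joined in $\bullet$. Choose the crossing whose 0-resolution is the trivial braid. Define $\sigma_\circ$ likewise. A *twist* $\sigma$ is a word in these operations and their inverses. We need three facts about twists.

**(i) Twists are equivalences.** By gluing, $\sigma$ defines an additive functor on $\mathcal K$ with $\sigma Y(T)\cong Y(\sigma T)$. It is an equivalence by Reidemeister II invariance, so it preserves indecomposability. Its overall grading shift depends only on $\sigma$ and the orientations of the ends. These orientations are the same for $T$ and $T^\dagger$.

**(ii) $(\sigma T)^\dagger$ is isotopic to $\sigma(T^\dagger)$.** Twists and rotations act on tangles through mapping classes of the four-punctured boundary sphere. The three rotations and the identity form a normal subgroup of its mapping class group [FM, Proposition 2.7]. So $\sigma\mu_T\sigma^{-1}$ is one of the rotations. It exchanges the ends of each open strand of $\sigma T$, so it equals $\mu_{\sigma T}$.

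**(iii) Twists act on Euler characteristics through $SL_2(\mathbb Z)$.** Put $\chi=(\chi_\bullet,-i\chi_\circ)\in\mathbb C^2$. A circle has total weight $i+i^{-1}=0$. Thus, up to an overall power of $i$, the twist $\sigma_\bullet$ fixes the class $[\bullet]$ and sends $[\circ]$ to $[\circ]-i[\bullet]$. The same holds for $\sigma_\circ$ with the types exchanged. Up to powers of $i$, the two twists therefore act on $\chi$ by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\-1&1\end{pmatrix},$$
which generate $SL_2(\mathbb Z)$. Modulo 2, the same matrices describe the action on connectivities, if we label $\bullet$, $\circ$ and "crossed" by $(1,0)$, $(0,1)$ and $(1,1)$.

*Proof of Theorem 2.* Some twist makes $T$ crossed. By (i) and (ii), we may therefore assume that $T$ is crossed.

If $Z$ is indecomposable and $\chi(Z)\ne0$, call the line spanned by $\chi(Z)$ the *slope* of $Z$. Call a line *odd* if it is spanned by an integer vector whose coordinates have odd sum. By uniqueness of decompositions, we can write
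$$Y(T)=Y'(T)\oplus\bigoplus_{\lambda\text{ odd}}Y_\lambda(T),$$
where $Y_\lambda(T)$ collects the indecomposable summands of slope $\lambda$ and $Y'(T)$ collects the rest. Since $\varphi$ preserves $\chi$, Lemma 3 gives
$$Y'(T^\dagger)\cong\varphi Y'(T),\qquad Y_\lambda(T^\dagger)\cong\varphi Y_\lambda(T).\tag{7}$$

Let $Z$ be an indecomposable summand of $Y(T)$. Its nodes are paired by the $D$-arrows, and paired nodes have equal type and weight. For some fixed $j$, the nodes of type $\bullet$ have weights $\pm i^j$, and those of type $\circ$ have weights $\pm i^{j+1}$. All the $V_x$ have the same dimension. So $\chi(Z)$ is a nonzero scalar times a sum of $N(Z)$ vectors of the form $(\pm1,0)$ or $(0,\pm1)$.

If $N(Z)$ is odd, it follows that $Z$ has an odd slope. Hence every indecomposable summand of $Y'(T)$ has even $N$. By (4) and (7),
$$Y'(T^\dagger)\cong Y'(T).$$

Let $\lambda_0$ be the line spanned by $(1,0)$. Corollary 9 and (7) give
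$$Y_{\lambda_0}(T^\dagger)\cong Y_{\lambda_0}(T)\qquad\text{for every crossed }T.\tag{8}$$

Now let $\lambda$ be any odd line. By (iii), some twist $\sigma$ carries $\lambda$ to $\lambda_0$. A primitive integer vector on $\lambda$ is not congruent to $(1,1)$ modulo 2. So the connectivity of $\sigma T$ is not $(1,0)$. The twist $\sigma_\bullet$ fixes $\lambda_0$ and exchanges the other two connectivities. Following $\sigma$ by it if necessary, we may assume that $\sigma T$ is crossed. Then (i), (ii) and (8) give
$$\sigma\,Y_\lambda(T^\dagger)\cong Y_{\lambda_0}\big((\sigma T)^\dagger\big)\cong Y_{\lambda_0}(\sigma T)\cong\sigma\,Y_\lambda(T).$$
Since $\sigma$ is an equivalence, $Y_\lambda(T^\dagger)\cong Y_\lambda(T)$. Adding up the summands proves Theorem 2, and with it Theorem 1. ∎

**Remark.** The argument also describes the summands of $Y(T)$ for every tangle $T$. For an indecomposable summand $Z$, the vector $\chi(Z)$ is a multiple of an integer vector. So some twist achieves $\chi_\circ(\sigma Z)=0$. As $\sigma Z$ is a summand of $Y(\sigma T)$, it is one of the explicit complexes in Proposition 8(a) or (b). These are the special complexes $\mathbf s_{2m+2}(0)$ and the rational complexes $\mathbf r_n(0)$ of [KWZ2], up to grading shift and exchange of the two types. This is an algebraic form of their classification of components.

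## References

[Ba] W. Ballinger, *Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology*, arXiv:2004.10807.

[BN1] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005), 1443–1499.

[BN2] D. Bar-Natan, *Fast Khovanov homology computations*, J. Knot Theory Ramifications 16 (2007), 243–255.

[BN3] D. Bar-Natan, *Mutation invariance of Khovanov homology*, online note, 2005.

[Bl] J. Bloom, *Odd Khovanov homology is mutation invariant*, Math. Res. Lett. 17 (2010), 1–10.

[E] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[HKK] F. Haiden, L. Katzarkov and M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017), 247–318.

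[Kh1] M. Khovanov, *Patterns in knot cohomology I*, Experiment. Math. 12 (2003), 365–374.

[Kh2] M. Khovanov, *Link homology and Frobenius extensions*, Fund. Math. 190 (2006), 179–190.

[KR] M. Khovanov and L. Rozansky, *Matrix factorizations and link homology*, Fund. Math. 199 (2008), 1–91.

[KWZ1] A. Kotelskiy, L. Watson and C. Zibrowius, *Immersed curves in Khovanov homology*, arXiv:1910.14584.

[KWZ2] A. Kotelskiy, L. Watson and C. Zibrowius, *On mutation invariance in Khovanov homology*, arXiv:2602.23442.

[MG] T. Mejía-Gómez, *On the $A_\infty$-extension of Bar-Natan multicurves*, arXiv:2610.10262.

[W1] S. Wehrli, *Khovanov homology and Conway mutation*, arXiv:math/0301312.

[W2] S. Wehrli, *Mutation invariance of Khovanov homology over $\mathbb F_2$*, Quantum Topol. 1 (2010), 111–128.
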